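# Exact Threshold and Critical Scaling in the Mapping Model of Chaotic Phase Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of chaotic phase synchronization is analyzed rigorously in the mutually coupled map model of Fujisaka, Uchiyama and Horita. For equal elements whose kicks do not shift the phase, the critical coupling is exactly the frequency mismatch $\Delta\omega$. For tent-like amplitude maps and small mismatch, we prove the anomalous scaling of the rotation number for almost every initial condition and find its constant: $\ln\Delta\Omega\sim-2\pi\gamma/\sqrt{(\Delta\omega)^2-K^2}$. Here $\gamma$ is a correlation entropy, and it is strictly smaller than the rate given by any single periodic orbit. For the original cubic element, the anomalous scaling fails for an open dense set of mismatches: a fixed open set of initial conditions obeys an exact square-root law at couplings arbitrarily close to the threshold.

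## 1. Introduction

Coupled chaotic oscillators with different frequencies can keep their phase difference bounded while their amplitudes fluctuate irregularly [1]. This synchronization is lost when the coupling $K$ falls below a value $K_c$. The phase difference then grows through rare slips. Its mean growth rate, the rotation number, is expected to obey the anomalous scaling

$$\Delta\Omega\sim\exp[-c\,(K_c-K)^{-1/2}].\tag{1.1}$$

Pikovsky et al. [2] explained this law by the mechanism of Grebogi, Ott and Yorke [3]. One periodic orbit in the attractor loses its locking first, and a slip requires a long stay near that orbit. The law has been seen in a laser experiment [4]. Chigarev, Kazakov and Pikovsky [5] examined it for a circle map driven by an Anosov map. They remarked that they knew of no rigorous proof of the periodic-orbit mechanism, and asked for a transition mediated by nonperiodic motion.

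Fujisaka, Uchiyama and Horita [6] derived a mapping model in which amplitudes and phases act on each other. For a cubic element and $\Delta\omega=0.08$, they found (1.1) numerically with $K_c\approx0.0804$. They noted that amplitude synchronization leads to normal, square-root scaling, but concluded that (1.1) should prevail near $K_c$.

This paper treats the transition in that model analytically, with the mutual coupling fully retained. We obtain the exact threshold. We prove (1.1) for a class of expanding amplitude maps, and express $c$ through the correlation entropy of Grassberger and Procaccia [7]. We also prove that, for the cubic element, normal scaling persists at couplings arbitrarily near $K_c$ for an open dense set of mismatches. A joint correlation entropy has been used to detect phase synchronization [8], and rare coincidences of coupled maps have been studied by extreme value theory [9]. To our knowledge, neither has been linked to the constant in (1.1).

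Section 2 gives the threshold and a necessary condition for a slip. Section 3 derives the two scaling laws, (3.11) and (3.16). Section 4 summarizes the results and their limits.

## 2. Mapping model in amplitude and phase variables

The two-oscillator model of Ref. [6] is

$$\begin{pmatrix}\psi^{(1)}_{n+1}\\ \psi^{(2)}_{n+1}\end{pmatrix}=e^{\hat\Lambda}\begin{pmatrix}f_1(\psi^{(1)}_n)\\ f_2(\psi^{(2)}_n)\end{pmatrix},\qquad 
\hat\Lambda=\begin{pmatrix}i\omega_1-\frac K2&\frac K2\\ \frac K2&i\omega_2-\frac K2\end{pmatrix},\tag{2.1}$$

with $\Delta\omega=\omega_1-\omega_2>0$. We take $f_j(\psi)=h_j(|\psi|)\psi/|\psi|$ with $h_j>0$. The coupled-system data of Ref. [6] are for $h_j(r)=(a-r^2)r$ with $a=2.55$.

Let $r_j=|\psi^{(j)}|$, and let $\theta$ be the phase difference. One step consists of the kick $r_j\mapsto h_j(r_j)$, followed for unit time by the flow $\dot\psi=\hat\Lambda\psi$. In polar variables (compare Ref. [10]), this flow is

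$$\dot r_j=\frac K2(r_k\cos\theta-r_j)\qquad(k\ne j),\tag{2.2}$$

$$\dot\theta=\Delta\omega-K\sin\theta-K\frac{(r_1-r_2)^2}{2r_1r_2}\sin\theta .\tag{2.3}$$

In particular,

$$\frac d{dt}(r_1^2-r_2^2)=-K(r_1^2-r_2^2).\tag{2.4}$$

We consider orbits on which neither amplitude vanishes, so that $\theta\in\mathbb R$ is defined by continuity. The rotation number is $\Delta\Omega=\lim\theta_n/n$.

Since $\dot\theta>0$ on $\pi\mathbb Z$, the integer $\lfloor\theta/\pi\rfloor$ never decreases. If $K\ge\Delta\omega$, then $\dot\theta\le\Delta\omega(1-\sin\theta)$ wherever $\sin\theta\ge0$. By comparison, $\theta$ cannot cross $\pi/2+2\pi\mathbb Z$ upward. Hence, for every orbit and for arbitrary $h_1,h_2$,

$$|\theta_n-\theta_0|\le2\pi\quad\text{for all }n,\qquad\text{if }K\ge\Delta\omega.\tag{2.5}$$

From now on $h_1=h_2=h$. The plane $r_1=r_2$ is then invariant, and on it (2.3) becomes Adler's equation $\dot\theta=\Delta\omega-K\sin\theta$. For $K<\Delta\omega$, its solutions advance by $2\pi$ in the time

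$$T=\frac{2\pi}{\sqrt{(\Delta\omega)^2-K^2}}.\tag{2.6}$$

Thus *all orbits are phase locked if and only if*

$$K\ge K_c\equiv\Delta\omega.\tag{2.7}$$

In particular, the estimate $0.0804$ of Ref. [6] is too large.

At $K=K_c$ the line $r_1=r_2$, $\theta=\pi/2$ is invariant. The motion on it is given by the *critical amplitude map*

$$G(r)=e^{-\Delta\omega/2}h(r).\tag{2.8}$$

All orbits of $G$, periodic or not, lose their locking at the same coupling.

We call the region $|r_1-r_2|\le\eta$, $|\theta-\pi/2|\le\eta \pmod{2\pi}$ the *$\eta$-channel*. Suppose that the amplitudes stay in a compact subinterval of $(0,\infty)$, and that $\theta$ passes from $0$ to $\pi$. Take $\delta<\eta$. Consider the time interval that ends at the first visit to $\pi/2+\delta$ and begins at the last preceding visit to $\pi/2-\delta$. By comparison with Adler's equation, its length is at least $T-O_\delta(1)$.

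Suppose that a complete step within this interval ended with $|r_1-r_2|>\eta$. By (2.4), $|r_1-r_2|$ would exceed a constant times $\eta$ throughout the flow of that step. Then

$$\dot\theta\le K_c-K+K\delta^2/2-\text{const}\cdot\eta^2<-2\delta$$

for small $\delta$ and $K_c-K$, which is impossible. This gives the following condition.

**(S)** *For each $\eta>0$ there is an integer $M$ such that, for $K$ close to $K_c$, every passage of $\theta$ from $0$ to $\pi$ (mod $2\pi$) contains $\lfloor T\rfloor-M$ consecutive steps starting in the $\eta$-channel.*

## 3. Critical scaling in the two-oscillator system

### 3.1. Expanding amplitude maps and their correlation entropy

In Secs. 3.1–3.3 we fix $G$, put $h=e^{\Delta\omega/2}G$, and make the following assumption.

**(E)** *$G$ maps a compact interval $I\subset(0,\infty)$ continuously into its interior. It increases up to a turning point $r_c$ and decreases after it. On both closed sides it is $C^2$ with $|G'|>\sqrt2$. The point $r_c$ is not periodic.*

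The tent map $G(r)=s\min(r,2-r)$ satisfies (E) on a suitable $I$ for all but countably many $s\in(\sqrt2,2)$.

Fix $\sigma$ with $\sqrt2<\sigma<\min|G'|$. The letter $C$ denotes positive constants independent of $K$ and of time. We use nonperiodicity in the following form: for each $k$, an orbit segment of length $k$ enters a sufficiently small neighborhood of $r_c$ at most once.

On the increasing branch $G(r)>r$. Also $G^2(r_c)<r_c$, since an expanding branch cannot map an interval into itself. Hence every point enters $J=[G^2(r_c),G(r_c)]$ in bounded time, and $G(J)=J$.

We recall a classical argument [11]. Unless an interval $A$ and its image both contain $r_c$, we have $|G^2A|\ge(\sigma^2/2)|A|$. If both do, then $G^2A\supset J$. So every interval covers $J$ after a time bounded in terms of its length.

A *lap* of $G^n$ is a maximal interval of monotonicity in $J$. Define

$$Z_n=\sum_{\text{laps }A}\ \sup_A|(G^n)'|^{-2},\qquad\gamma=-\lim_{n\to\infty}\frac1n\ln Z_n.\tag{3.1}$$

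Since $Z_{n+k}\le Z_nZ_k$, the limit exists and $Z_n\ge e^{-\gamma n}$. Using laps in $I$ gives the same $\gamma$. There are at most $2^n$ laps, and $\sum_A\sup_A|(G^n)'|^{-1}\ge1$. The Schwarz inequality therefore gives

$$\gamma\le\ln2<2\ln\sigma.\tag{3.2}$$

We need to realize this rate by orbits that avoid $r_c$, in the spirit of Hofbauer's approximation by Markov subsystems. Given a closed interval $V$, call a closed interval $U$ an *$n$-branch* if $U,\dots,G^{n-1}U$ avoid $r_c$ and $G^nU=V$. Its *weight* is $\inf_U|(G^n)'|^{-2}$. Different $n$-branches have different itineraries.

For every small $\ell>0$ there are $V\subset J$ and $n_1$ with the following two properties.

**(a)** Every interval in $I$ of length at least $\ell$ contains an $n_1$-branch in its middle third.

**(b)** For each $\kappa>0$ there is $n_0$ such that the $n_0$-branches in the interior of $V$ have total weight at least $e^{-(\gamma+\kappa)n_0}$.

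To obtain (a), take an interior point of $J$ off the orbit of $r_c$. By the covering property, its preimages of order $n_1$ are $\ell/20$-dense for large $n_1$. Let $V$ be a sufficiently small interval around this point.

For (b), choose $m$ with $\chi=2^{1/m}\sigma^{-2}<1/2$. Let $\ell$ be so small that an interval shorter than $\ell$ meets at most two laps of $G^m$. Call a lap $A$ of $G^k$ long if $|G^kA|\ge\ell$, and let $L_k$ be the contribution of the long laps to $Z_k$.

While laps remain short, their number at most doubles in $m$ steps. Grouping laps by their last long ancestor gives

$$e^{-\gamma n}\le Z_n\le C\sum_{k\le n}L_k\,\chi^{n-k}.$$

By (3.2), $\chi<e^{-\gamma}$. Thus, for small $\kappa$, we have $L_k\ge e^{-(\gamma+\kappa/2)k}$ for infinitely many $k$.

Some iterate $G^{n_2}$ maps the middle third of $V$ onto $J$. Hence $J$ is a finite union of monotone images of subintervals of that middle third. Discard the long laps that contain an endpoint of one of these images. This costs $O(\sigma^{-2k})=o(L_k)$.

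For each remaining long lap $A$, pull the $n_1$-branch in $G^kA$ back to $A$, and then to $V$. By bounded distortion, the resulting $(n_2+k+n_1)$-branches have total weight at least $L_k/C$. Taking $k$ large proves (b).

Iterating (b) bounds $\sum_A|A|^2$ from below, while $\sum_A|A|^2\le|J|^2Z_n$. As this sum decreases with $n$, we obtain

$$\gamma=-\lim_{n\to\infty}\frac1n\ln\sum_{\text{laps }A\text{ of }G^n}|A|^2\ \ge\ \ln\min|G'|>0.\tag{3.3}$$

So $\gamma$ is the decay rate of the probability that two independent points have the same itinerary. This is the correlation entropy, or Rényi entropy of order two. For the tent map $Z_n\ge s^{-n}$, and hence $\gamma=\ln s$.

### 3.2. Distribution of the coupled amplitudes

We now need bounds on the amplitude distribution that hold for all times and do not depend on the phase. We adapt the boundary-growth method of Chernov and Saussol [12].

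Move the factor $e^{\Delta\omega/2}$ from the kick into the flow. A step is then the kick by $G$, followed by the time-one map $\Phi$ of (2.3) and

$$\dot r_j=\tfrac12(K_c-K)r_j+\tfrac12Kr_k\cos\theta.\tag{3.4}$$

Cut off this vector field outside a neighborhood of $I^2$. For $0\le K\le K_c$, the map $\Phi$ is within $O(\Delta\omega)$ of the identity in $C^2(\mathbb R^3)$. For small $\Delta\omega$ the amplitudes remain in $I$, so the cutoff has no effect on orbits.

Extend the two branches of $G$ to diffeomorphisms of $\mathbb R$ with bounded first and second derivatives and $\inf|G'|>\sigma$. We use the maximum norm in the plane.

A *sheet* is a graph $\theta=\Theta(r_1,r_2)$ over $\mathbb R^2$ with $\|D\Theta\|\le u$ and $\|D^2\Theta\|\le1$, where $u$ is a small constant. A kick by any pair of branches changes these bounds to $u/\sigma$ and $\sigma^{-2}+Cu$. The map $\Phi$ adds $O(\Delta\omega)$ to each. For small $\Delta\omega$, sheets are therefore mapped to sheets. The induced diffeomorphisms of the plane expand distances by at least $\sigma$ and have bounded first and second derivatives.

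Fix $\theta_0$, and let $P$ be the uniform distribution of initial amplitudes on $I^2$. A *word* $w$ lists the branches used by the two amplitudes. It determines a sheet $\Theta_w$ and a planar diffeomorphism $F_w$.

Let $D_w\subset I^2$ be the image under $F_w$ of the initial points with itinerary $w$. Let $\nu_w$ be the image under $F_w$ of planar Lebesgue measure divided by $|I|^2$, so that $P(w)=\nu_w(D_w)$. By bounded distortion, the density of $\nu_w$ on the unit neighborhood of $I^2$ is within a factor $C$ of a number $j_w$. Sums below run over words with $D_w\ne\emptyset$.

Let $b_w(\epsilon)$ be the $\nu_w$-measure of the two-sided $\epsilon$-neighborhood of $\partial D_w$. Put

$$\beta_w=\int_0^{\epsilon_0}b_w(\epsilon)\,\epsilon^{-3/2}d\epsilon .$$

Given $m$, take $\epsilon_0$ and $\Delta\omega$ small. Orbits from a square of side $2\epsilon_0$ then follow one uncoupled orbit for $m$ steps, so each amplitude has at most one undetermined symbol. The square thus meets at most four of the regions $C_v$ with a prescribed itinerary $v$ of length $m$. Within the square, each $\partial C_v$ lies on at most two curves nearly parallel to the axes.

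The set $F_v^{-1}(\partial D_{wv})$ is contained in

$$(\partial D_w\cap\overline{C_v})\cup(\overline{D_w}\cap\partial C_v),$$

and $F_v^{-1}$ shrinks $\epsilon$-neighborhoods to $\sigma^{-m}\epsilon$-neighborhoods. The first part contributes at most $4b_w(\sigma^{-m}\epsilon)$ to $\sum_vb_{wv}(\epsilon)$.

For the second part, let $N_w$ be the number of squares of a grid of mesh $\epsilon_0/3$ that meet $\overline{D_w}$. Its contribution is at most $Cj_wN_w\epsilon_0\sigma^{-m}\epsilon$. These squares lie within $\epsilon_0/2$ of $D_w$, so

$$j_wN_w\epsilon_0^2\le C[P(w)+b_w(\epsilon_0/2)].\tag{3.5}$$

It follows, with $C_1$ independent of $m$ and $\epsilon_0$, that

$$\sum_{|v|=m}b_{wv}(\epsilon)\le4b_w(\sigma^{-m}\epsilon)+C_1\sigma^{-m}\frac{\epsilon}{\epsilon_0}\,[P(w)+b_w(\epsilon_0/2)].$$

By monotonicity, $b_w(\epsilon)\le2\sqrt\epsilon\,\beta_w$ for $\epsilon\le\epsilon_0/2$. Choose $m$ with $4\sigma^{-m/2}+4C_1\sigma^{-m}\le1/2$. Integration gives

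$$\sum_{|v|=m}\beta_{wv}\le\tfrac12\beta_w+CP(w).\tag{3.6}$$

Suppose that $\beta_w\le BP(w)$ with $B\ge2$. Iterating (3.6) gives $\sum_{|v|=n}\beta_{wv}\le CP(w)$ for multiples $n\ge C\ln B$ of $m$.

Call a word *wide* if its domain $D$ contains a square of side $\ell$. A word $wv$ that is not wide has $P(wv)\le b_{wv}(\ell)\le2\sqrt\ell\,\beta_{wv}$. For small $\ell$, depending only on $G$, wide words therefore carry at least half of $P(w)$. Together with (3.5), this yields

$$\sum_{|v|=n}j_{wv}\le CP(w),\qquad\sum_{|v|=n,\ wv\text{ wide}}j_{wv}\ge P(w)/C.\tag{3.7}$$

The first bound extends to all $n\ge C\ln B$, because one step increases the sum by at most a bounded factor.

### 3.3. Anomalous scaling and its constant

Fix a small $\ell$, then $V$ and $n_1$ from Sec. 3.1, and then a small $\Delta\omega$. These choices depend only on $G$. Given $\kappa>0$, we take $\eta$ small, and finally $K_c-K\le\eta$ small.

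*Expansion in the channel.* At $K=K_c$, on the line $r_1=r_2$, $\theta=\pi/2$, the vector field (2.3), (3.4) vanishes together with its derivatives in $r_1$ and $r_2$. In the $\eta$-channel, therefore, $\Phi$ and $\partial\Phi/\partial r_j$ agree with those of the identity up to $O(\eta)$.

The slope $u_k$ of the sheets along a channel orbit thus obeys $u_{k+1}\le u_k/\sigma+O(\eta)$. The flow contributes a factor $1+O(\eta+u_k)$ to the planar Jacobian. Over $n$ consecutive channel steps, we get

$$|\det DF_v|=e^{O(1+\eta n)}\prod_{k<n}|G'(r_{1,k})\,G'(r_{2,k})|.\tag{3.8}$$

*Upper bound.* Cut a channel orbit into blocks of fixed length $k$. For small $\eta$, both amplitudes in a block follow the $G$-orbit of the initial value of $r_1$. Let $A$ be the lap of $G^k$ in $I$ that contains this value.

Both itineraries agree with that of $A$, except possibly at one time. So each lap gives at most $4k$ block words. For each of them, the reciprocal of the product in (3.8) is at most $C\sup_A|(G^k)'|^{-2}$.

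The sum over block words is therefore at most $Ck\,e^{-(\gamma-o(1))k}$ as $k\to\infty$. Take $k$ large and then $\eta$ small, and multiply over the blocks. On any sheet, the points of $I^2$ that stay in the channel for $n$ steps have area at most $C_\kappa e^{-(\gamma-\kappa)n}$.

By (S), every full turn requires such a run with $n=\lfloor T\rfloor-M$. Suppose that $\beta_w\le BP(w)$. The first bound in (3.7) gives, for $t\ge C\ln B$ and large $T$,

$$P(\text{such a run begins }t\text{ steps after }w\mid w)\le e^{-(\gamma-2\kappa)T}.\tag{3.9}$$

*Lower bound.* By (a), a square of side $\ell$ in $I^2$ contains a product of two $n_1$-branches well inside it. The coupled inverse branches are within $O(\Delta\omega)$ of the uncoupled ones. Part of the square is therefore mapped onto $V\times V$ in $n_1$ steps. At the cost of a constant factor, we may start from $V\times V$ on some sheet.

We first construct orbits on the invariant diagonal $r_1=r_2$, starting from the middle third of $V$. In a *free step*, we iterate a diagonal segment and keep the longer part if $r_c$ cuts it.

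Since $G(r_c)\ne r_c$ and $\ell$ is small, a segment shorter than $3\ell$ cannot be cut in two successive steps. Its length grows by at least $\sigma^2/2>1$ in two steps. Also, no single step multiplies a length by less than $\sigma/2$. Hence, after a number of free steps depending only on the initial length, the length stays above $\ell$.

Begin with $\lceil\sqrt T\rceil$ free steps. The initial phases of the surviving points differ by $O(\sigma^{-\sqrt T})$. The velocity in Adler's equation is at least $K_c-K\asymp T^{-2}$, so their phase histories differ by time shifts smaller than one. Up to time $\lceil T\rceil$, all but $O_\eta(1)$ of the remaining steps thus form at most two runs during which all these points are in the channel.

In each sufficiently long run we proceed as follows.

1. Make a bounded number of free steps, to reach length $\ell$.
2. Use (a) to select a subsegment that is mapped onto $V$.
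3. As often as the run allows, replace each copy of $V$ by subsegments that are mapped onto $V$, one near each $n_0$-branch of (b).

These subsegments exist for small $\eta$ by the intermediate value theorem, because the diagonal dynamics in the channel is within $O(\eta)$ of $G$. All other steps up to time $\lceil T\rceil$ are free.

Each final segment determines a distinct word $v$, and we take the orbit ending at its midpoint as a reference orbit. By (b) and (3.8), the inverse Jacobians along the reference orbits sum to at least

$$\exp[-(\gamma+\kappa)T-O_\kappa(\eta T)-O(\sqrt T)].$$

During operations 2 and 3, a reference orbit stays a fixed distance from $r_c$. At the end of a free stretch, it is a fixed distance from the ends of its segment. Free stretches have length at most $\sqrt T+O_{\kappa,\eta}(1)$, and the derivatives are bounded. The whole orbit therefore stays farther than $\rho=e^{-C\sqrt T}$ from $r_c$.

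Pull back by $F_v$ the ball of radius $\rho$ around the endpoint of the reference orbit. By expansion, the resulting points stay within $\rho$ of that orbit. They start in $V\times V$ and have itinerary $v$, so different words give disjoint sets. By bounded distortion, the total area of these sets is at least $e^{-(\gamma+2\kappa)T}$.

The reference phase advances by at least $2\pi$. The phases of the nearby points differ from it by $O(\rho)$, since they lie on the same sheets. Hence $\lfloor\theta/\pi\rfloor$ increases for all of them. The second bound in (3.7) now gives, for multiples $t\ge C\ln B$ of $m$,

$$P\big(\lfloor\theta/\pi\rfloor\text{ increases between }t\text{ and }t+n_1+\lceil T\rceil\text{ steps after }w\mid w\big)\ge e^{-(\gamma+3\kappa)T}.\tag{3.10}$$

*Individual orbits.* Put $t_k=mk^2$, and let $w$ be the word of the first $t_k$ steps. By (3.6), $\sum_w\beta_w\le C$, so $P(\beta_w>k^2P(w))\le C/k^2$. By the Borel–Cantelli lemma, almost surely we may use $B=k^2$ for all large $k$.

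The first $O(\ln k)$ steps of $[t_k,t_{k+1}]$ are negligible. Sum (3.9) over the remaining starting times. Sum (3.10) over disjoint windows, recalling that $\lfloor\theta/\pi\rfloor$ never decreases. For large $k$, the conditional mean of

$$\frac{\theta_{t_{k+1}}-\theta_{t_k}}{t_{k+1}-t_k}$$

given $w$ then lies between $e^{-(\gamma+4\kappa)T}$ and $e^{-(\gamma-4\kappa)T}$.

The phase $\theta_{t_k}$ differs by $O(1)$ from $\Theta_w(r_c,r_c)$, which is a function of $w$. The centered increments of this function are martingale differences of size $O(k)$. Since $\sum k^2/t_k^2<\infty$, their partial sums are almost surely $o(t_k)$. Renaming $\kappa$ and integrating over $\theta_0$, we reach the principal result.

**Anomalous scaling.** *Let $G$ satisfy (E), let $h=e^{\Delta\omega/2}G$, and let $\Delta\omega>0$ be smaller than a constant depending only on $G$. For every $\kappa>0$, all $K<K_c$ sufficiently close to $K_c$, and Lebesgue-almost every initial condition in $I^2\times\mathbb R$,*

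$$e^{-(\gamma+\kappa)T}\le\liminf_{n\to\infty}\frac{\theta_n}n\le\limsup_{n\to\infty}\frac{\theta_n}n\le e^{-(\gamma-\kappa)T}.\tag{3.11}$$

By Fatou's lemma, the same bounds hold for the average over any absolutely continuous ensemble. Equation (1.1) thus holds on the logarithmic scale, with

$$c=\pi\gamma\sqrt{2/\Delta\omega}.\tag{3.12}$$

A cycle of $G$ with Lyapunov exponent $\lambda$ has two unstable directions in the coupled system. By (3.8), following it through the channel has probability $e^{-2\lambda T}$ to exponential accuracy. But (3.2) gives $\gamma<2\lambda$ for every cycle. The single-orbit estimate therefore always overestimates $c$, and for the tent map it does so by exactly a factor of two. The slips are carried by exponentially many different amplitude histories, which gives a transition of the kind sought in Ref. [5].

### 3.4. Normal scaling for the cubic element

We return to $h(r)=(a-r^2)r$ with $1<a<3\sqrt3/2$. The mismatch need not be small here. After rescaling, $G$ becomes $z\mapsto\alpha z(1-z^2)$ on $[0,1]$, with $\alpha=ae^{-\Delta\omega/2}$. We assume the following.

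**(H)** *$G$ has a cycle in $(0,\sqrt a)$ whose multiplier has modulus less than one.*

Kozlovski [13] proved that maps with a hyperbolic attracting cycle are dense in an analytic family of unimodal maps with negative Schwarzian derivative and a nondegenerate critical point, unless all members have the same combinatorics. Hence, *for every such $a$, (H) holds for an open dense set of $\Delta\omega\in(0,2\ln a)$*, even if the uncoupled element is chaotic.

Use the intensities $x_j=r_j^2$, for which the kick is $g(x)=x(a-x)^2$. Put $g_*=e^{-\Delta\omega}g$. Fix $W=[0,x_+]$ with $\max(a/3,4a^3/27)<x_+<a$, and let $\Gamma\subset W$ be the compact set of points that $g_*$ does not attract to the cycle.

By Singer's theorem, the cycle attracts the turning point and all other cycles repel. By Mañé's theorem, a compact invariant set without critical points or nonrepelling cycles is uniformly expanding. (Both are proved in Ref. [14].) Thus $\Gamma$ is expanding, and hence nowhere dense.

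*Synchronized motion.* Let $\vartheta(t)$ solve Adler's equation with $\vartheta(0)=-\pi/2$. Put $Q=1/\dot\vartheta$ and $\Omega=2\pi/T$. Then $\dot Q=KQ\cos\vartheta$ and $\ddot Q=\Delta\omega-\Omega^2Q$, so

$$Q(t)=\frac1{K_c+K}+K\,\frac{1-\cos\Omega t}{\Omega^2}\le C(1+t^2).\tag{3.13}$$

At $K=K_c$ this is the polynomial $(1+K_c^2t^2)/(2K_c)$. By (2.2), a step on the plane $x_1=x_2$ starting at phase $\vartheta(t)$ is

$$x\mapsto\mu(t)g(x),\qquad\mu(t)=e^{-K}\frac{Q(t+1)}{Q(t)}\in(0,1].\tag{3.14}$$

Choose small complex open discs $O_i$ of radii $\rho_i$ around the points $z_i$ of the cycle, and let $O=\bigcup O_i$. With suitable radii, there is $\lambda_0<1$ such that, for all $\mu$ near $e^{-\Delta\omega}$,

$$\mu g(\overline{O_i})\subset O_{i+1},\qquad|\mu g'|\le\lambda_0\rho_{i+1}/\rho_i\ \text{ on }O_i.\tag{3.15}$$

Take $R$ large. At $K=K_c$, (3.15) then holds for $\mu(t)$ at all complex $|t|\ge R$. For $K$ near $K_c$, it holds for real $t\in[R,T-R]$, where $\vartheta$ is near $\pi/2$. The difficulty is to show that the orbit returns to $O$ after the fast part of each turn.

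*Return to the cycle.* Set $K=K_c$, and let $\Sigma=\{\operatorname{Re}t\ge-R,\ |\operatorname{Im}t|\le R\}$. For $t\notin\Sigma$, iterate (3.14) from $z_{i-n}$ at time $t-n$ up to time $t$. By (3.15), the result converges as $n\to\infty$ to an analytic function $X_i(t)\in O_i$, with $X_{i+1}(t+1)=\mu(t)g(X_i(t))$.

The functions $Y_i=X_i/Q$ obey

$$Y_{i+1}(t+1)=e^{-\Delta\omega}Y_i(t)\,[a-Q(t)Y_i(t)]^2 .$$

This recursion is polynomial, so each $X_i$ extends to an entire function. On the real axis it takes values in $(0,x_+)$.

For fixed $i$, put $\xi_n(t)=X_{i+n}(t+n)$. Call a real $t$ good if $\xi_n(t)\in O$ for some $n$ with $t+n>R$. It then stays in $O$ for all larger $n$. The good set is open. We prove that it is dense by a Liouville argument, like the one Ushiki [15] used to exclude saddle connections.

Suppose that a compact interval $S$ contains no good point. Since $\mu(t+n)\to e^{-\Delta\omega}$, every compact subset of $W\setminus\Gamma$ is captured by $O$ when started at large $n$. So the intervals $\xi_n(S)$ approach $\Gamma$. As $\Gamma$ is nowhere dense, their lengths tend to zero.

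Fix $t_*\in S$, and choose $k$ with $|(g_*^k)'|>3$ on $\Gamma$. Take a small $\delta>0$, and let $t$ range over the half-plane $\operatorname{Re}t>\min S-1$. For large $n$, the $k$-step map starting at time $t+n$ is uniformly close to $g_*^k$.

This map is therefore injective on the $\delta$-disc around $\xi_n(t_*)$. Its inverse takes the $\delta$-disc around $\xi_{n+k}(t_*)$ into that disc, contracts by $1/2$, and is analytic in $t$.

The infinite composition of these inverses is a bounded analytic function on the half-plane. On $S$ it equals $\xi_n(t)$, because those orbits stay in the discs. Hence $X_{i+n}$ is bounded on a right half-plane. It is also bounded outside $\Sigma$, so it is constant by Liouville's theorem. This is impossible, since its values outside $\Sigma$ lie in $O$, whereas $\xi_n(t_*)\notin O$. The good set is therefore dense.

*A stable rotating orbit.* Fix an integer $q\ge1$. By density and openness, there are $t_0,R'>R$ such that $X_i(t)\in O$ for every $i$ and every $t\in t_0+\mathbb Z/q$ with $t\ge R'$.

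Choose $K$ so that $T=N/q$, with $N$ a large integer. Let $\bar x_n$ be the orbit of (3.14) starting from $z_0$ at time $t_0$. Modulo $T$, its times remain in $t_0+\mathbb Z/q$.

The orbit stays in $O$ until a time $T+t$ with $t\in[-R-1,-R)$. There it differs from some $X_i(t)$ by $o(1)$ as $N\to\infty$. This follows from (3.15) and the locally uniform convergence of $\mu$ as $K\to K_c$.

Only finitely many pairs $(i,t)$ occur. So the orbit is again in $O$ a bounded number of steps later, at a time in $T+[R',R'+1)$. The argument repeats for every turn.

Consequently $\bar x_n$ is bounded away from zero, and (3.15) applies at all but a bounded number of steps per turn. Products of $k$ consecutive factors $|\mu g'(\bar x_n)|$, or $|e^{-K}g'(\bar x_n)|$, are at most $C\lambda_1^k$. Here $C$ and $\lambda_1<1$ are independent of $N$.

For a nearby orbit of the full system, put

$$d_n=x_{1,n}-x_{2,n},\qquad y_n=\tfrac12(x_{1,n}+x_{2,n})-\bar x_n,\qquad\theta_n=\vartheta(t_0+n+\tau_n).$$

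While these deviations are small,

$$\begin{aligned}
d_{n+1}&=[e^{-K}g'(\bar x_n)+O(|y_n|+|d_n|)]\,d_n,\\
y_{n+1}&=[\mu(t_0+n)g'(\bar x_n)+O(|y_n|)]\,y_n+O(d_n^2+|\tau_n|),\\
\tau_{n+1}&=\tau_n+O\big((1+n^2)d_n^2\big).
\end{aligned}$$

The first line follows from (2.4). The second follows from Taylor expansion and the symmetry $x_1\leftrightarrow x_2$. For the third, (2.3) gives $\dot\tau=O(Qd^2)$, and we use (3.13). All constants are independent of $N$.

As long as the deviations stay below a small constant, these equations give, with some $\lambda_2<1$,

$$|d_n|\le C\lambda_2^n|d_0|,\qquad|\tau_n|\le|\tau_0|+Cd_0^2,\qquad|y_n|\le C(|y_0|+|\tau_0|+d_0^2).$$

By induction, sufficiently small initial deviations stay small forever. Since $\vartheta$ converges near $t_0$ as $K\to K_c$, these initial conditions include an open set independent of $N$. For all of them, $\theta_n-\vartheta(t_0+n)$ is bounded. We have proved the following.

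**Normal scaling.** *Let the cubic element satisfy (H), and let $q\ge1$ be an integer. There is a nonempty open set of initial conditions on which, for all sufficiently large integers $N$,*

$$\Delta\Omega=\sqrt{K_c^2-K^2}\qquad\text{at}\qquad K=\sqrt{K_c^2-(2\pi q/N)^2}.\tag{3.16}$$

Thus, under (H), the law (1.1) cannot hold for almost every initial condition as $K\to K_c$.

This occurs close to the parameters of Ref. [6]. The map $g_*$ is conjugate to $y\mapsto y(\alpha-y)^2$. The third iterate of its turning point $\alpha/3$ exceeds $\alpha/3$ by about $0.009$ at $\alpha=2.452$, and falls short by about $0.014$ at $\alpha=2.455$. For $a=2.55$, there is therefore a superstable 3-cycle at some $\Delta\omega\in(0.075,0.079)$, and (H) holds on an interval around that value.

## 4. Summary and concluding remarks

We have shown that the mapping model with equal amplitude maps is fully phase locked exactly for $K\ge\Delta\omega$. Just below this threshold, a slip requires the two amplitudes to stay together for nearly the whole time $T$. The critical law therefore depends on the map $G=e^{-\Delta\omega/2}h$.

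If $G$ is expanding as in (E), such a coincidence is exponentially rare. The anomalous scaling then holds, with a constant set by the correlation entropy. If the element is cubic and $G$ has a stable cycle, the coincidence can sustain itself, and normal scaling survives at couplings arbitrarily near $K_c$. The universality proposed in Ref. [6] thus holds for the exponent in the first case, through a different mechanism, and fails in the second.

The results have several limits. Equation (3.11) requires a small mismatch and does not give the prefactor or the existence of $\lim\theta_n/n$. Equation (3.16) covers sequences of couplings, and we have not estimated the size of the basin. It does not decide the asymptotic law at exactly $a=2.55$, $\Delta\omega=0.08$, and it is compatible with a good fit of (1.1) over a finite range of $K$. Unequal amplitude maps are covered only by (2.5). Kicks that shift the phase, and the phase diffusion coefficient, are not treated.
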